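\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\bx}{\partial X}
\newcommand{\dyadic}{\mathscr Q}
\newcommand{\BB}{\mathcal B^{\theta,\lambda}_{p}(\bx\times\bx)}
\newcommand{\WW}{\mathcal W}
\newcommand{\DD}{\mathcal D}
\newcommand{\PP}{\mathcal P}
\newcommand{\MM}{\mathcal M}
\newcommand{\YY}{\mathbb Y}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

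\begin{document}
\title{\Large\bf Universal trace spaces on products of regular trees\\ and in spaces of mixed smoothness
\footnotetext{\hspace{-0.35cm}2020 {\it Mathematics Subject Classification}: 46E35, 46B07, 30L99
\endgraf{\it Key words and phrases}: trace space, linear extension operator, dyadic norm, regular tree, dominating mixed smoothness}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider traces on arbitrary sets for dyadic Besov-type spaces on the product of two regular trees and for spaces of mixed smoothness on $\R^d$. We prove that a single trace space can contain all quotients of all the spaces $\ell_p^n$. For $p\neq2$ there is then no bounded linear extension operator and no $L^p$-formula for the trace norm. This happens for every Sobolev space that is not quasi-elliptic. For Sobolev spaces of dominating mixed smoothness it happens on some $C^\infty$ domain exactly when $d\ge3$.
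\end{abstract}

\section{Introduction}

Let $S$ be a Banach space of functions, let $G$ be a set, and let $N_G\subset S$ consist of the functions that vanish on $G$. The trace space $S|_G=S/N_G$ is the space of restrictions to $G$, with the quotient norm. Much of trace theory deals with two questions.
\begin{itemize}
\item[(Q1)] Is there a bounded linear extension operator, that is, a bounded linear right inverse $\Ex:S|_G\to S$ of the restriction map?
\item[(Q2)] If $S$ is modelled on $L^p$, is there a formula $\|f\|_{S|_G}^p\approx\int|\ell_z(f)|^p\,dm(z)$ with linear functionals $\ell_z$? Equivalently, is $S|_G$ isomorphic to a subspace of an $L^p$-space?
\end{itemize}
Dyadic energies and double integrals of differences are formulas of the kind sought in (Q2).

On trees both questions have positive answers. Building on \cite{BBGS}, Koskela and Wang \cite{KW} identified the boundary traces of weighted Newtonian functions on a regular tree $X$ by the dyadic energy
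\begin{equation}\label{energy1}
\sum_{n=1}^\infty e^{\epsilon n\theta p}n^\lambda\sum_{I\in\dyadic_n}\nu(I)\,|f_I-f_{\widehat I}|^p,\qquad 0<\theta<1,
\end{equation}
and gave a linear extension operator. Fefferman and Klartag \cite{FK} obtained linear extension on binary trees with arbitrary radial weights. Very recently, Jiang and Luli \cite{JL} and Yang, Yuan and Zhao \cite{YYZ} did so on all finite weighted trees, with bounds that depend only on $p\in(1,\infty)$.

The Euclidean picture is similar. Linear extension from arbitrary sets is possible for $C^m(\R^d)$ by \cite{F}, for $W^{m,p}(\R^d)$ with $p>d$ by \cite{FIL}, and for $\dot W^{2,p}(\R^2)$ with $1<p<2$ by \cite{YYZ}. The classical failures of (Q1) occur at endpoints, where the trace has no smoothness left; see \cite{Pe,BG,Ch}.

All of these spaces have one scale parameter. Their two-parameter counterparts live on the product of two trees, whose potential theory is developed in \cite{AMPS,MV}, and their Euclidean versions are the spaces of dominating mixed smoothness \cite{ST}. For the latter, extension from cubes \cite{T} and traces on oblique planes \cite{VS} have been studied. As far as we know, (Q1) and (Q2) have not been decided for general sets, or even for smooth domains. We show that both answers are negative, and that the trace spaces are as complicated as quotients of $\ell_p$ can be.

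We say that $G$ is {\it $p$-universal} for $S$ if there is a constant $C$ with the following property. For every $n$ and every subspace $V\subset\ell_p^n$, there are linear operators $A:\ell_p^n\to S$ and $B:S\to\ell_p^n$ such that
\begin{equation}\label{univ}
BA=\Id,\qquad \|A\|\,\|B\|\le C,\qquad A(V)\subset N_G,\qquad B(N_G)\subset V.
\end{equation}
Then $S|_G$ contains all the quotients $\ell_p^n/V$ as uniformly complemented subspaces.

Our first result concerns the space $\BB$ defined by the two-parameter version of \eqref{energy1}. It is the boundary trace space of the mixed Newtonian space on $X\times X$; see Section \ref{s-tree}.

\begin{thm}\label{th1}
Let $X$ be a $K$-ary tree with $K\ge2$, and let $\epsilon>0$, $0<\theta<1$, $\lambda\in\R$ and $1\le p<\infty$. There is an open set $G\subset\bx\times\bx$ that is $p$-universal for $\BB$. If $p\ne2$, then the trace space on $G$ has no bounded linear extension operator and is not isomorphic to a subspace of any $L^p$-space.
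\end{thm}

Thus no dyadic energy, however chosen, describes the traces on $G$. The exponent $p=2$ has to be excluded, since in a Hilbert space the extension of least norm is linear.

The phenomenon does not need a product structure. For a finite set $\Gamma\subset\N_0^d$, let $W^\Gamma_p(\R^d)$ consist of the functions $F$ with $\partial^\alpha F\in L^p$ whenever $\alpha\le r$ for some $r\in\Gamma$; compare \cite{PS}. The choice $\Gamma=\{m\}$ gives the Sobolev space $S^m_pW(\R^d)$ of dominating mixed smoothness. More generally, for a finite set $\Gamma\subset[0,\infty)^d$, a Banach space $S$ is {\it of type} $(\Gamma,p)$ if we have continuous embeddings
\begin{equation}\label{type}
\bigcap_{r\in\Gamma}S^r_{p,1}B(\R^d)\subset S\subset\bigcap_{r\in\Gamma}S^r_{p,\infty}B(\R^d).
\end{equation}
The Besov spaces in \eqref{type} are recalled in Section \ref{s-mixed}. The spaces $W^\Gamma_p$ are of type $(\Gamma,p)$. The Bessel potential, H\"older, Besov and Triebel--Lizorkin spaces of dominating mixed smoothness $r$, with fine index in $[1,\infty]$, are of type $(\{r\},p)$.

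A point $r\in\Gamma$ is a {\it mixed vertex} if at least two of its coordinates are positive and there is $\kappa\in(0,\infty)^d$ such that $\kappa\cdot r>\kappa\cdot r'$ for all other $r'\in\Gamma$.

\begin{thm}\label{th2}
Let $1\le p\le\infty$ and suppose that $\Gamma$ has a mixed vertex. There is a bounded open set $G\subset\R^d$ that is $p$-universal for every space $S$ of type $(\Gamma,p)$. If $p\neq2$, then $S|_G$ has no bounded linear extension operator. If also $p<\infty$, then $S|_G$ is not isomorphic to a subspace of any $L^p$-space.
\end{thm}

If $\Gamma\subset\N_0^d$ has no mixed vertex and $1<p<\infty$, then by the Marcinkiewicz multiplier theorem $W^\Gamma_p$ is determined by pure derivatives $\partial_i^{m_i}F$ alone. We call such spaces quasi-elliptic. By Theorem \ref{th2}, they are the only Sobolev spaces with $1<p<\infty$, $p\ne2$, for which a theorem like that of \cite{FIL} can hold. For example, let $2<p<\infty$. Then $W^{3,p}(\R^2)$ has linear extension from every set, but this is lost when we add the single requirement $\partial_1^2\partial_2^2F\in L^p$.

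For the isotropic Besov and Triebel--Lizorkin spaces, Lipschitz regularity of the boundary guarantees a linear extension operator \cite{Ry}. For mixed smoothness even a $C^\infty$ boundary does not.

\begin{thm}\label{th3}
Let $1\le p\le\infty$.
\begin{itemize}
\item[{\rm(i)}] For $d\ge3$ and $r\in(0,\infty)^d$, there is a bounded $C^\infty$ domain $\Omega\subset\R^d$ that is $p$-universal for every space of type $(\{r\},p)$.
\item[{\rm(ii)}] For $m\in\N^2$, every bounded $C^1$ domain $\Omega\subset\R^2$ has a bounded linear extension operator for $S^m_pW(\R^2)$.
\end{itemize}
Consequently, for $m\in\N^d$, all bounded $C^\infty$ domains in $\R^d$ have a bounded linear extension operator for $S^m_pW(\R^d)$ if and only if $d\le2$ or $p=2$.
\end{thm}

The domain in (i) can be taken arbitrarily close to a convex domain in the $C^\infty$ topology.

Finally we measure the failure on finite sets. Let $1<p\le\infty$, so that the functions in $S^{(1,1)}_pW(\R^2)$ are continuous. Let $e_p(N)$ be the supremum, over all $E\subset\R^2$ with at most $N$ points, of the least norm of a linear extension operator from $E$ for this space.

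\begin{thm}\label{th4}
For $1<p\le\infty$ and $N\ge2$ we have, with constants depending only on $p$,
$$\Big(\frac N{\log N}\Big)^{|\frac12-\frac1p|}\lesssim e_p(N)\lesssim N^{|\frac12-\frac1p|}.$$
\end{thm}

The upper bound holds for any $N$ linear functionals on $L^p$. Hence, up to the logarithm, point values of functions with one mixed derivative are as bad as arbitrary data. We do not know whether the logarithm is needed.

The proofs rest on the fact that the mixed derivative does not see functions of the form $u(x)+v(y)$. A function on a finite planar set has this form exactly when its alternating sum over the corners of every closed axis-parallel path in the set is zero. Such paths go back to Diliberto and Straus \cite{DS} and are known as lightning bolts \cite{MO}. Our main observation is that a path which returns many times near the same points imposes one prescribed linear equation, while paths in different rows and columns do not interact. Any linear system can therefore be written into a set.

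To treat discontinuous functions we replace nearby points by finely interlaced sets. To suppress the lower order terms of the norm we repeat the whole pattern at a high frequency. Producing nonlocal constraints by fine structure is a familiar idea in homogenization; see \cite{CS}. The facts from Banach space theory that we use are classical \cite{So,KP,Le,KS}.

Section \ref{s2} contains the preliminaries. The function spaces are introduced in Sections \ref{s-tree} and \ref{s-mixed}, the consequences of universality are derived in Section \ref{s-univ}, and the construction with closed paths is carried out in Section \ref{s-path}. The four theorems are proved in Section \ref{s3}.

All spaces are real. The exponent conjugate to $p$ is always $q$, and $|t|_p$ is the $\ell_p$-norm of a vector $t$. We write $a\lesssim b$ for $a\le Cb$, and $a\approx b$ if $a\lesssim b\lesssim a$. Vanishing on an open set is understood almost everywhere, or in the sense of distributions.

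\section{Preliminaries}\label{s2}

\subsection{Dyadic norms on the product of two trees}\label{s-tree}

We identify the boundary of the $K$-ary tree $X$ with $\{1,\dots,K\}^{\N}$, and $\nu$ is the uniform probability measure. The family $\dyadic_n$ consists of the sets obtained by fixing the first $n$ digits. For $I\in\dyadic_n$ with $n\ge1$, the set $\widehat I\in\dyadic_{n-1}$ is its parent, and $f_I$ is the mean of $f$ over $I$. Put $\Delta_0f=f_{\bx}$, and let $\Delta_nf=f_I-f_{\widehat I}$ on each $I\in\dyadic_n$ for $n\ge1$. Set
$$\omega_n=e^{\epsilon\theta n}(n+1)^{\lambda/p},\qquad \|f\|_{\mathcal B}^p=\sum_{n=0}^\infty\omega_n^p\|\Delta_nf\|_p^p.$$
Since $\sum\omega_n^{-1}<\infty$, the quantity $\|f\|_{\mathcal B}^p$ is comparable to the sum of $\|f\|_p^p$ and \eqref{energy1}. It defines the space $\mathcal B^{\theta,\lambda}_p(\bx)$ of \cite{KW}.

\begin{defn}
The space $\BB$ consists of the functions $F\in L^p(\nu\times\nu)$ with
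$$\|F\|^p:=\sum_{m,n=0}^\infty\omega_m^p\omega_n^p\,\|(\Delta_m\otimes\Delta_n)F\|_p^p<\infty.$$
\end{defn}

For locally constant $f_i$ and $h_i$, Fubini's theorem and H\"older's inequality give
\begin{equation}\label{crosstree}
\|f_1\otimes f_2\|=\|f_1\|_{\mathcal B}\|f_2\|_{\mathcal B},\qquad \Big|\int F\,(h_1\otimes h_2)\Big|\le\|F\|\,\|h_1\|_{\mathcal B'}\|h_2\|_{\mathcal B'},
\end{equation}
where $\|h\|_{\mathcal B'}$ is the $\ell_q$-norm of the sequence $(\omega_n^{-1}\|\Delta_nh\|_q)_{n\ge0}$.

\begin{rem}
Give $X$ the length element $e^{-\epsilon|x|}d|x|$ and the measure $d\mu_\lambda=e^{-\beta|x|}(|x|+C)^\lambda d|x|$, where $\beta=\log K+\epsilon p(1-\theta)$. By \cite[Theorem 1.1]{KW}, the trace operator $T:N^{1,p}(X,\mu_\lambda)\to\mathcal B_p^{\theta,\lambda}(\bx)$ is bounded and has a bounded linear right inverse $E$. Define the mixed Newtonian space as the completion of $N^{1,p}\otimes N^{1,p}$ under the sum of the $L^p(\mu_\lambda\times\mu_\lambda)$-norms of $F$, $\partial_1F$, $\partial_2F$ and $\partial_1\partial_2F$. Applying Fubini's theorem in one variable at a time shows that $T\otimes T$ and $E\otimes E$ are bounded. Hence $\BB$ is the trace space of the mixed Newtonian space. In particular, Theorem \ref{th1} also rules out linear extension from $G$ to $X\times X$.
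\end{rem}

\subsection{Spaces of mixed smoothness on $\R^d$}\label{s-mixed}

Fix an even function $\varphi_0\in C_c^\infty(\R)$ that equals $1$ near the origin, and put $\varphi_j(\xi)=\varphi_0(2^{-j}\xi)-\varphi_0(2^{1-j}\xi)$ for $j\ge1$. For $j\in\N_0^d$, let $P_j$ be the Fourier multiplier with symbol $\prod_i\varphi_{j_i}(\xi_i)$. For $r\in\R^d$, the space $S^r_{p,s}B(\R^d)$ is defined by the norm
$$\|F\|_{S^r_{p,s}B}=\big\|\big(2^{j\cdot r}\|P_jF\|_p\big)_{j\in\N_0^d}\big\|_{\ell_s};$$
see \cite{ST}. For $d=1$ this is the usual Besov space $B^r_{p,s}$. The norm of a tensor product is the product of the norms of its factors, and
\begin{equation}\label{dual}
|\langle F,h\rangle|\lesssim\|F\|_{S^r_{p,\infty}B}\,\|h\|_{S^{-r}_{q,1}B},\qquad h\in C_c^\infty(\R^d).
\end{equation}

Let $\T=\R/\Z$ and $g\in C^\infty(\T)$, and write $g_L(x)=g(Lx)$. If $g$ has mean zero and $k<0$, then $g^{(k)}$ denotes its periodic primitive of order $|k|$ with mean zero. Given $\rho\in\R$, let $k_0$ be the largest integer below $\rho$ and $k_1$ the smallest integer above $\rho$. Write $\rho=(1-\vartheta)k_0+\vartheta k_1$ and put
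$$[g]_{\rho,p}=\|g^{(k_0)}\|_p^{1-\vartheta}\,\|g^{(k_1)}\|_p^{\vartheta}.$$
When $\rho\le0$, we use this notation only for $g$ with mean zero. Note that $[1]_{\rho,p}=0$ for $\rho>0$.

\begin{lem}\label{osc}
Let $1\le p\le\infty$, $\chi\in C_c^\infty(\R)$ and $g\in C^\infty(\T)$, where $g$ has mean zero if $\rho\le0$. Then
$$\limsup_{L\to\infty}L^{-\rho}\|\chi g_L\|_{B^\rho_{p,1}}\le C\|\chi\|_p\,[g]_{\rho,p},$$
where $C$ does not depend on $\chi$ or $g$.
\end{lem}

\begin{proof}
Summing two geometric series gives $\|f\|_{B^\rho_{p,1}}\lesssim\|f\|_{B^{k_0}_{p,\infty}}^{1-\vartheta}\|f\|_{B^{k_1}_{p,\infty}}^{\vartheta}$. It therefore suffices to show, for $k=k_0$ and $k=k_1$, that
\begin{equation}\label{intk}
\limsup_{L\to\infty}L^{-k}\|\chi g_L\|_{B^k_{p,\infty}}\le C\|\chi\|_p\|g^{(k)}\|_p.
\end{equation}
Recall that $\|\chi h_L\|_p\to\|\chi\|_p\|h\|_p$ for every continuous periodic $h$. For $k\ge0$, the bound \eqref{intk} follows from $\|f\|_{B^k_{p,\infty}}\lesssim\|f\|_p+\|f^{(k)}\|_p$ and the Leibniz rule. For $k=-m<0$ put $h=g^{(-m)}$. Then
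$$\chi g_L=L^{-m}\sum_{j=0}^m(-1)^j\binom mj\big(\chi^{(j)}h_L\big)^{(m-j)},$$
and hence
$$L^m\|\chi g_L\|_{B^{-m}_{p,\infty}}\lesssim\|\chi h_L\|_p+\sum_{j=1}^m\|\chi^{(j)}h_L\|_{B^{-1}_{p,\infty}}.$$
The case $m=1$ of this estimate, applied to $\chi^{(j)}$ and $h$, shows that each term in the last sum is $O(1/L)$. This proves \eqref{intk}.
\end{proof}

\subsection{Universal sets}\label{s-univ}

Let $U$ be $\R^n$ with a norm $\|\cdot\|$, let $\|\cdot\|_*$ be the dual norm, and let $V\subset U$ be a subspace. We say that $G$ {\it reproduces} $(U,V)$ in $S$ with constant $C$ if \eqref{univ} holds for some $A:U\to S$ and $B:S\to U$. Below, $\WW$ is always a linearly independent subset of $\Z^n$, and
$$\WW^\perp=\{t\in\R^n:\ w\cdot t=0\text{ for all }w\in\WW\}.$$
Every subspace of $U$ is the image of some $\WW^\perp$ under an operator arbitrarily close to the identity. To prove universality it is thus enough to reproduce the pairs $(\ell_p^n,\WW^\perp)$ with a uniform constant. It is also enough to do this approximately.

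\begin{lem}\label{perturb}
Given $U$, $\WW$ and $C\ge1$, there is $\delta_0>0$ with the following property. Let $V=\WW^\perp$. Suppose that $A:U\to S$ and $B:S\to U$ have norms at most $C$, that $\|BA-\Id\|\le\delta_0$, and that
$$\dist(At,N_G)\le\delta_0\|t\|\quad(t\in V),\qquad \dist(w\cdot B,N_G^\perp)\le\delta_0\quad(w\in\WW).$$
Then $G$ reproduces $(U,V)$ with constant $2C^2$.
\end{lem}

\begin{proof}
Complete $\WW=\{w_1,\dots,w_k\}$ to a basis $w_1,\dots,w_n$, and let $t_1,\dots,t_n$ be the dual basis. Then $t_{k+1},\dots,t_n$ span $V$. Define $A_1$ by replacing $At_j$, for $j>k$, with a nearby element of $N_G$. Define $B_1$ by replacing the functional $w_j\cdot B$, for $j\le k$, with a nearby element of $N_G^\perp$. Then $A_1(V)\subset N_G$ and $B_1(N_G)\subset V$. The norms of $A_1-A$, $B_1-B$ and $B_1A_1-\Id$ are $O(\delta_0)$, with constants depending only on $U$, $\WW$ and $C$. For small $\delta_0$, the operator $T=B_1A_1$ is invertible. It maps $V$ into $V$, and so onto $V$. The pair $A_1T^{-1}$, $B_1$ has the required properties.
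\end{proof}

\begin{lem}\label{transfer}
Suppose that $G$ reproduces $(U,V)$ with constant $C$. Then $U/V$ is $C$-isomorphic to a $C$-complemented subspace of $S|_G$. If $\Ex$ is a linear extension operator from $G$, then there is a projection of $U$ onto $V$ of norm at most $1+C\|\Ex\|$.
\end{lem}

\begin{proof}
The maps $A$ and $B$ induce operators $U/V\to S|_G\to U/V$ whose composition is the identity. This gives the first claim. For the second, put $\Pi t=B\big(At-\Ex(At|_G)\big)$. Then $\Pi t\in B(N_G)\subset V$. If $t\in V$, then $At|_G=0$, and so $\Pi t=t$.
\end{proof}

For $n=2^k$, let $H$ be the Walsh--Hadamard matrix. It is symmetric, its entries are $\pm n^{-1/2}$, and $H^2=\Id$. Put
$$V_n=\{(t,Ht):t\in\R^n\}\subset\ell_p^{2n}.$$
The next lemma is a form of Sobczyk's example \cite{So}.

\begin{lem}\label{sobczyk}
For $1\le p\le\infty$, every projection $\Pi$ of $\ell_p^{2n}$ onto $V_n$ satisfies $\|\Pi\|\ge\frac12n^{|1/2-1/p|}$.
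\end{lem}

\begin{proof}
Write $\Pi(t,s)=(M_1t+M_2s,\ HM_1t+HM_2s)$. Then $M_1+M_2H=\Id$, and the operators $HM_1$ and $M_2$ have norm at most $\|\Pi\|$ on $\ell_p^n$. For any operator $M$ on $\ell_p^n$, summing either by rows or by columns gives
$$|\tr(HM)|\le n^{-1/2}\sum_{i,j}|M_{ij}|\le n^{1/2+\min\{1/p,1/q\}}\|M\|.$$
The claim follows from $n=\tr(H\cdot HM_1)+\tr(HM_2)$.
\end{proof}

\begin{prop}\label{conseq}
Let $G$ be $p$-universal for $S$, and let $p\ne2$. Then there is no bounded linear extension operator from $G$. If $p<\infty$, then $S|_G$ is not isomorphic to a subspace of an $L^p$-space.
\end{prop}

\begin{proof}
The first claim follows from Lemmas \ref{transfer} and \ref{sobczyk}. For the second, it suffices to show that the quotients $\ell_p^n/V$ do not embed uniformly into $L^p$-spaces.

Let $2<p<\infty$. Fix $p_1\in(2,p)$, with conjugate exponent $q_1\in(q,2)$. The space $\ell_{q_1}$ embeds isometrically into $L^q$, so each $\ell_{q_1}^k$ is $2$-isomorphic to a subspace of some $\ell_q^n$. By duality, $\ell_{p_1}^k$ is $2$-isomorphic to a quotient of $\ell_p^n$. Uniform embeddings of these spaces would give, by an ultraproduct, an embedding of $\ell_{p_1}$ into an $L^p$-space. This is impossible by the theorem of Kadec and Pe\l czy\'nski \cite{KP}. See \cite{AK} for these standard facts.

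Let $1\le p<2$. The quotient $\ell_p^{2n}/V_n$ is $\R^n$ with the norm
$$\|y\|=\inf\{|(t,s)|_p:\ y=t-Hs\}.$$
Suppose that $\|y\|\le\|y\cdot\xi\|_{L^p}\le C\|y\|$ for some $\R^n$-valued function $\xi$. The standard basis vectors and their images under $H$ have norm at most $1$. Hence $\int|\xi|_p^p\le C^pn$ and $\int|H\xi|_p^p\le C^pn$. By the Hausdorff--Young inequality,
$$|\xi|_2^2=|H\xi|_2^2\le|H\xi|_p\,|H\xi|_q\le n^{1/2-1/p}\,|H\xi|_p\,|\xi|_p.$$
The Cauchy--Schwarz inequality now gives $\int|\xi|_2^p\le C^pn^{1+(p-2)/4}$.

Next let $y$ be a vector of independent random signs. By Hoeffding's inequality, $|Hy|_\infty\lesssim\sqrt{\log n}$ with probability at least $1/2$. For such $y$ and any decomposition $y=t-Hs$,
$$n=y\cdot t-Hy\cdot s\lesssim n^{1/q}\sqrt{\log n}\;|(t,s)|_p.$$
Therefore
$$n(\log n)^{-p/2}\lesssim\mathbb E\|y\|^p\le\int\mathbb E|y\cdot\xi|^p\le\int|\xi|_2^p\le C^pn^{1+(p-2)/4}.$$
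For fixed $C$ this fails when $n$ is large.
\end{proof}

\subsection{Closed paths and rescalings}\label{s-path}

We shall use the same construction on a tree boundary, on the circle and on the line, so we isolate the properties that it needs.

\begin{defn}
A {\it model} consists of a metric space $M$, a vector space $\DD$ of continuous functions on $M$ that contains the constants, and a family $\PP$ of compactly supported probability measures on $M$. We write $\MM$ for the span of $\PP$. A model also carries a number $[g]\ge0$ for each $g\in\DD$, with $[1]=0$, and a number $[\gamma]_*\ge0$ for each $\gamma\in\MM$ of total mass zero. We require the following.
\begin{itemize}
\item[(M1)] Given two disjoint compact sets, some $g\in\DD$ equals $1$ near the first and $0$ near the second.
\item[(M2)] Given $a\in\PP$, a neighborhood $O$ of $\supp a$, $k\in\N$ and $\eta>0$, there are $a_1,\dots,a_k\in\PP$ with pairwise disjoint supports in $O$ such that $[a_j-a]_*<\eta$ for all $j$.
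\end{itemize}
\end{defn}

\begin{defn}
A {\it system} for $U=(\R^n,\|\cdot\|)$ with constant $C$ consists of $2n$ measures $a_i^\pm\in\PP$ with pairwise disjoint supports and $n$ functions $\phi_i\in\DD$. Each $\phi_i$ must be constant on a neighborhood of each set $\supp a_j^\pm$. With the notation
$$\phi_t=\sum_it_i\phi_i,\qquad \alpha_s=\sum_is_i(a_i^+-a_i^-),$$
there must also be a number $\Theta>0$ such that, for all $s,t\in\R^n$,
$$\int\phi_t\,d\alpha_s=s\cdot t,\qquad[\phi_t]\le C\Theta\|t\|,\qquad[\alpha_s]_*\le C\Theta^{-1}\|s\|_*.$$
\end{defn}

Fix two models $M_1$ and $M_2$. In the first, fix a system $(a_i^\pm,\phi_i)$ for $U$. In the second, fix a system $(b^\pm,\psi)$ for $\R$, and put $\beta=b^+-b^-$. The following lemma is the key step.

\begin{lem}\label{path}
Given $\WW$ and $\delta>0$, there are measures $\gamma_w\in\MM_1\otimes\MM_2$, $w\in\WW$, and an open set $\mathcal O\subset M_1\times M_2$ containing their supports, with these properties.
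\begin{itemize}
\item[{\rm(i)}] For each $t\in\WW^\perp$ there are $u\in\DD_1$ and $v\in\DD_2$ such that $\phi_t(x)\psi(y)=u(x)+v(y)$ on $\mathcal O$.
\item[{\rm(ii)}] Each $\gamma_w-\alpha_w\otimes\beta$ is a finite sum $\sum_k\gamma_{1,k}\otimes\gamma_{2,k}$, where all the factors have total mass zero and $\sum_k[\gamma_{1,k}]_*[\gamma_{2,k}]_*<\delta$.
\item[{\rm(iii)}] Each $\gamma_w$ is a linear combination of $4|w|_1$ products of a measure in $\PP_1$ and a measure in $\PP_2$.
\end{itemize}
\end{lem}

\begin{proof}
Fix $w\in\WW$ and let $m=|w|_1$. For each $i$, list the pair $(a_i^+,a_i^-)$ $w_i$ times if $w_i>0$, and the pair $(a_i^-,a_i^+)$ $|w_i|$ times if $w_i<0$. This gives a sequence $c_1,\dots,c_{2m}$ with $\alpha_w=\sum_{l\text{ odd}}(c_l-c_{l+1})$. We read the indices modulo $2m$. Put $b_l=b^+$ for odd $l$ and $b_l=b^-$ for even $l$. Since $\sum_l(c_l-c_{l+1})=0$,
\begin{equation}\label{bolt}
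\alpha_w\otimes\beta=\sum_{l=1}^{2m}(c_l-c_{l+1})\otimes(b_l-b^-)=\sum_{l=1}^{2m}(c_l-c_{l+1})\otimes b_l.
\end{equation}

Choose disjoint neighborhoods of the sets $\supp a_j^\pm$ on which all the $\phi_i$ are constant, and do the same for $\supp b^\pm$ and $\psi$. Let $\eta>0$. By (M2) we can replace each $c_l$ by a measure $\tilde c_l\in\PP_1$, supported in the corresponding neighborhood, with $[\tilde c_l-c_l]_*<\eta$. We do this so that the supports of the $\tilde c_l$ are pairwise disjoint, over all $l$ and all $w\in\WW$. Choose $\tilde b_l\in\PP_2$ in the same way, and define
$$\gamma_w=\sum_{l=1}^{2m}(\tilde c_l-\tilde c_{l+1})\otimes\tilde b_l=\sum_{l=1}^{2m}(\tilde c_l-\tilde c_{l+1})\otimes(\tilde b_l-b^-).$$
Then (iii) holds. Put $\varepsilon_l=\tilde c_l-c_l$ and $\varepsilon_l'=\tilde b_l-b_l$. By \eqref{bolt}, the difference $\gamma_w-\alpha_w\otimes\beta$ equals
$$\sum_l\Big((\varepsilon_l-\varepsilon_{l+1})\otimes(b_l-b^-)+(\varepsilon_l-\varepsilon_{l+1})\otimes\varepsilon_l'+(c_l-c_{l+1})\otimes\varepsilon_l'\Big).$$
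Expand the differences $\varepsilon_l-\varepsilon_{l+1}$. In every resulting product, one factor is smaller than $\eta$, and the other is either smaller than $\eta$ or independent of $\eta$. The number of products does not depend on $\eta$. This gives (ii) when $\eta$ is small.

By (M1), for each $\tilde c_l$ there is a function in $\DD_1$ that equals $1$ near $\supp\tilde c_l$ and $0$ near all the other new supports, including those that belong to other $w$. Let $O_l$ be a neighborhood of $\supp\tilde c_l$ on which all these functions, and all the $\phi_i$, are constant. Then we can find $u\in\DD_1$ with any prescribed constant values on the sets $O_l$. Define neighborhoods $O_l'$ of $\supp\tilde b_l$ in the same way. Let $\mathcal O$ be the union of the sets $(O_l\cup O_{l+1})\times O_l'$ over all $l$ and $w$.

Let $t\in\WW^\perp$ and fix $w$. Let $x_l$ be the value of $\phi_t$ on $O_l$, and $y_l$ the value of $\psi$ on $O_l'$. By \eqref{bolt},
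$$\sum_{l=1}^{2m}(x_l-x_{l+1})y_l=\int\phi_t\otimes\psi\;d(\alpha_w\otimes\beta)=w\cdot t=0.$$
Hence the recursion $u_1=0$, $u_{l+1}=u_l-(x_l-x_{l+1})y_l$ closes up, that is, $u_{2m+1}=u_1$. With $v_l=x_ly_l-u_l$ we have
$$u_l+v_l=x_ly_l,\qquad u_{l+1}+v_l=x_{l+1}y_l.$$
Choose $u$ and $v$ with the values $u_l$ on $O_l$ and $v_l$ on $O_l'$, simultaneously for all $w$. This proves (i).
\end{proof}

We now move this configuration into a function space. Let $\YY$ be a normed space of continuous functions on a metric space, and let $\YY'$ be a normed space of compactly supported measures on the same metric space.

\begin{defn}
A {\it rescaling} in an open set $Q$, with constant $C$, is a family of continuous maps $\pi_L:Q\to M_1\times M_2$ and linear maps $T_L:\DD_1\otimes\DD_2\to\YY$ and $T_L':\MM_1\otimes\MM_2\to\YY'$. They are defined for all large $L\in\N$ and satisfy the following conditions as $L\to\infty$.
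\begin{itemize}
\item[(R1)] $\limsup\|T_L(g_1\otimes g_2)\|_{\YY}\le C[g_1][g_2]$.
\item[(R2)] $\limsup\|T_L'(\gamma_1\otimes\gamma_2)\|_{\YY'}\le C[\gamma_1]_*[\gamma_2]_*$ if $\gamma_1$ and $\gamma_2$ have total mass zero.
\item[(R3)] $\int T_Lf\,d(T_L'\gamma)\to\int f\,d\gamma$.
\item[(R4)] $T_Lf$ vanishes outside $Q$ and wherever $f\circ\pi_L$ does, and $T_L'\gamma$ is supported in $\pi_L^{-1}(\supp\gamma)$.
\end{itemize}
\end{defn}

\begin{prop}\label{block}
Suppose that the two systems and a rescaling in $Q$ have constant $C\geq1$. Given $\WW$ and $\delta>0$, there are a compact set $E$ and an open set $O$ with $E\subset O\subset Q$, and linear maps $t\mapsto\Phi_t\in\YY$ and $s\mapsto\Lambda_s\in\YY'$, such that the following hold.
\begin{itemize}
\item[{\rm(B1)}] $\|\Phi_t\|_{\YY}\le2C^3\|t\|$, $\ \|\Lambda_s\|_{\YY'}\le2C^3\|s\|_*$ and $\big|\int\Phi_t\,d\Lambda_s-s\cdot t\big|\le\delta\|t\|\|s\|_*$.
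\item[{\rm(B2)}] For $t\in\WW^\perp$, the function $\Phi_t$ is within $\delta\|t\|$ of a function in $\YY$ that vanishes on $O$ and outside $Q$.
\item[{\rm(B3)}] For $w\in\WW$, the measure $\Lambda_w$ is within $\delta$ of a measure in $\YY'$ supported in $E$.
\end{itemize}
Moreover, $E=\bigcup_w\supp T_L'\gamma_w$ for some $L$ and measures $\gamma_w$ as in Lemma \ref{path}.
\end{prop}

\begin{proof}
Let $\Theta$ be the product of the numbers attached to the two systems. Apply Lemma \ref{path} with $\delta/(2C\Theta)$ in place of $\delta$. Define $E$ as stated, and put
$$\Phi_t=\Theta^{-1}T_L(\phi_t\otimes\psi),\qquad\Lambda_s=\Theta\,T_L'(\alpha_s\otimes\beta),\qquad O=\pi_L^{-1}(\mathcal O).$$
Then $E\subset O$ by (R4). We claim that all sufficiently large $L$ work.

Conditions (R1)--(R3) give (B1) for each fixed $s$ and $t$. Since the maps are linear and $U$ has finite dimension, the bounds hold uniformly for large $L$. For $t$ in a basis of $\WW^\perp$, take $u$ and $v$ from Lemma \ref{path}(i). By (R4), the function
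$$\Phi_t-\Theta^{-1}T_L(u\otimes1+1\otimes v)$$
vanishes on $O$ and outside $Q$. Since $[1]=0$, condition (R1) shows that the subtracted term tends to zero in $\YY$. This gives (B2). Finally, Lemma \ref{path}(ii) and (R2) show that $\limsup\|\Lambda_w-\Theta T_L'\gamma_w\|_{\YY'}\le\delta/2$, which gives (B3).
\end{proof}

We call the objects in Proposition \ref{block} a {\it block} for $(U,\WW,\delta)$ in $Q$. Suppose that $\YY\subset S$ and $\YY'\subset S^*$ boundedly, the measures acting by integration. Then a block defines operators
\begin{equation}\label{AB}
At=\Phi_t,\qquad s\cdot BF=\langle F,\Lambda_s\rangle,
\end{equation}
to which Lemma \ref{perturb} can be applied.

\begin{cor}\label{glue}
Suppose that the first model has systems for all the spaces $\ell_p^n$, that the second model has a system for $\R$, and that there are rescalings in pairwise disjoint open sets $Q_1,Q_2,\dots$, all with the same constant. Then there is an open set $G\subset\bigcup_kQ_k$ that is $p$-universal for every $S$ as above in which the measures of $\YY'$ supported in $G$ annihilate $N_G$.
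\end{cor}

\begin{proof}
Enumerate the countably many triples $(\ell_p^n,\WW,1/j)$ with $n,j\in\N$. Place a block for the $k$-th triple in $Q_k$, with sets $E_k\subset O_k$, and let $G=\bigcup_kO_k$. The functions in (B2) vanish on all of $G$, and the measures in (B3) annihilate $N_G$. For given $n$ and $\WW$, take $j$ large and apply Lemma \ref{perturb} to \eqref{AB}. It shows that $G$ reproduces $(\ell_p^n,\WW^\perp)$ with a constant independent of $n$ and $\WW$.
\end{proof}

\section{Proofs}\label{s3}

\subsection{Proof of Theorem \ref{th1}}

\begin{proof}
{\bf Model Part:} Both models are $\bx$. Let $\DD$ consist of the locally constant functions, and $\PP$ of the probability measures with locally constant densities. We identify these measures with their densities. With $\sigma=e^{\epsilon\theta}>1$, put
$$[g]=\big\|(\sigma^j\|\Delta_jg\|_p)_{j\ge1}\big\|_{\ell_p},\qquad[\gamma]_*=\big\|(\sigma^{-j}\|\Delta_j\gamma\|_q)_{j\ge1}\big\|_{\ell_q}.$$
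Property (M1) is clear. For (M2), let $a\in\PP$ and choose $l$ with $K^l\ge k$. Take $n$ so large that $a$ depends only on the first $n$ digits. Let $a_j$ be $K^la$ times the characteristic function of the set where the digits in positions $n+1,\dots,n+l$ form the $j$-th word of length $l$. These densities have disjoint supports in $\supp a$, and $\Delta_i(a_j-a)=0$ for $i\le n$. Hence $[a_j-a]_*\lesssim K^l\|a\|_\infty\sigma^{-n}$, which tends to zero as $n\to\infty$.

To construct a system for $\ell_p^n$, take distinct sets $I_1,\dots,I_n\in\dyadic_{k-1}$ for some $k$, and two children $I_i^\pm\in\dyadic_k$ of each. Put
$$a_i^\pm=K^k\mathbf 1_{I_i^\pm},\qquad\phi_i=\tfrac12\big(\mathbf 1_{I_i^+}-\mathbf 1_{I_i^-}\big).$$
Then $\int\phi_t\,d\alpha_s=s\cdot t$. Only $\Delta_k$ acts nontrivially on these $\phi_t$ and $\alpha_s$, so
$$[\phi_t]=\tfrac12\sigma^k(2K^{-k})^{1/p}|t|_p,\qquad[\alpha_s]_*=\sigma^{-k}K^k(2K^{-k})^{1/q}|s|_q.$$
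The product of the two coefficients is $1$. We thus have a system with constant $1$ for every $n$.

{\bf Rescaling Part:} Let $S=\BB$. Let $\YY$ be the locally constant functions with the norm of $S$, and let $\YY'$ be the locally constant densities with the norm of $S^*$. Fix $I\in\dyadic_k$ and put $Q=I\times I$. Let $\tau$ be the shift that deletes the first digit. For $L\ge k$ define $\pi_L=(\tau^L,\tau^L)$ and
$$T_Lf=\omega_L^{-2}\nu(I)^{-2/p}\,\mathbf 1_Q\,(f\circ\pi_L),\qquad T_L'\gamma=\omega_L^{2}\nu(I)^{-2/q}\,\mathbf 1_Q\,(\gamma\circ\pi_L).$$
Condition (R4) is clear. Condition (R3) holds with equality, because the digits are independent.

For $g\in\DD$ put $h=\mathbf 1_I\,(g\circ\tau^L)$. Then
$$\Delta_jh=g_{\bx}\,\Delta_j\mathbf 1_I\quad(j\le L),\qquad\Delta_{L+j}h=\mathbf 1_I\,\big((\Delta_jg)\circ\tau^L\big)\quad(j\ge1).$$
Only a bounded number of these terms are nonzero. Moreover, $\omega_L\to\infty$ and $\omega_{L+j}/\omega_L\to\sigma^j$. Consequently,
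$$\omega_L^{-1}\|h\|_{\mathcal B}\to\nu(I)^{1/p}[g],\qquad\text{and}\qquad\omega_L\|h\|_{\mathcal B'}\to\nu(I)^{1/q}[g]_*\quad\text{if }g_{\bx}=0.$$
By \eqref{crosstree}, conditions (R1) and (R2) hold with constant $1$.

There are infinitely many pairwise disjoint sets $Q$ of this form. Corollary \ref{glue} gives the set $G$, and Proposition \ref{conseq} gives the remaining claims.
\end{proof}

\subsection{Proof of Theorem \ref{th2}}\label{s-th2}

\begin{proof}
Let $r$ be a mixed vertex, with corresponding vector $\kappa$. We may assume that $r_1,r_2>0$.

{\bf Model Part:} For $\rho=r_1$ and $\rho=r_2$ we use the model $\T$, with $\DD=C^\infty(\T)$, the smooth probability densities as $\PP$, and
$$[g]=[g]_{\rho,p},\qquad[\gamma]_*=[\gamma]_{-\rho,q}.$$
Property (M1) is clear. For (M2), choose $h_1,\dots,h_k\in\PP$ with disjoint supports, and for large $L\in\N$ put
$$a_j=\frac{a\,(h_j)_L}{\int a\,(h_j)_L}.$$
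The supports are disjoint and lie in $\supp a$. As $L\to\infty$, the functions $a_j-a$ stay uniformly bounded and tend weakly to zero. Their primitives of each positive order therefore tend uniformly to zero. Since $-\rho<0$, it follows that $[a_j-a]_*\to0$.

Fix an integer $m>\rho$ and a smooth probability density $h$ supported in $(0,\frac1{m+1})$. Let $h^+$ and $h^-$ be the positive and negative parts of
$$2^{1-m}\sum_{j=0}^m(-1)^j\binom mj\,h\Big(x-\frac j{m+1}\Big).$$
They are smooth probability densities with disjoint supports in $(0,1)$. The difference $h^+-h^-$ annihilates the polynomials of degree less than $m$. It therefore has primitives in $C_c^\infty(0,1)$ of all orders up to $m$. Choose $\phi\in C_c^\infty(0,1)$ equal to $1$ near $\supp h^+$ and to $0$ near $\supp h^-$. For $x\in[0,1)$ and $1\le i\le n$ put
$$a_i^\pm(x)=n\,h^\pm(nx-i+1),\qquad\phi_i(x)=\phi(nx-i+1).$$
Then $\int\phi_t\,d\alpha_s=s\cdot t$. For $0\le k\le m$, disjointness of the supports gives
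$$\|\phi_t^{(k)}\|_p\lesssim n^{k-1/p}|t|_p,\qquad\|\alpha_s^{(-k)}\|_q\lesssim n^{-k+1/p}|s|_q.$$
In the second estimate, subtracting the mean costs at most a factor $2$. Hence we have a system for $\ell_p^n$ with $\Theta=n^{\rho-1/p}$ and a constant independent of $n$.

{\bf Rescaling Part:} Let $\YY$ be $C_c^\infty(\R^d)$ with the norm $\sum_{r'\in\Gamma}\|\cdot\|_{S^{r'}_{p,1}B}$. Let $\YY'$ be $C_c^\infty(\R^d)$ with the norm of $S^{-r}_{q,1}B$, its elements being viewed as densities. By \eqref{type} and \eqref{dual}, we have $\YY\subset S$ and $\YY'\subset S^*$ for each $S$ of type $(\Gamma,p)$.

Let $Q=I_1\times\dots\times I_d$ be an open cube. By translating and dilating one fixed function, we find $\chi_i,\zeta_i\in C_c^\infty(I_i)$ with
\begin{equation}\label{cut}
\int\chi_i\zeta_i=1,\qquad\|\chi_i\|_p\lesssim1,\qquad\|\zeta_i\|_q\lesssim1,
\end{equation}
where the constants do not depend on $I_i$. Put $g_0(x)=\sqrt2\cos2\pi x$ and $\pi_L(x)=(L^{\kappa_1}x_1,L^{\kappa_2}x_2)\in\T^2$, and define
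\begin{align*}
T_Lf(x)&=L^{-\kappa\cdot r}f(\pi_Lx)\prod_{i=1}^d\chi_i(x_i)\prod_{i=3}^dg_0(L^{\kappa_i}x_i),\\
T_L'\gamma(x)&=L^{\kappa\cdot r}\gamma(\pi_Lx)\prod_{i=1}^d\zeta_i(x_i)\prod_{i=3}^dg_0(L^{\kappa_i}x_i).
\end{align*}
Condition (R4) is clear. Condition (R3) follows from \eqref{cut} and $\int_{\T}g_0^2=1$.

Apply Lemma \ref{osc} in each variable. This gives (R2), and also
$$\limsup_{L\to\infty}\|T_L(g_1\otimes g_2)\|_{S^r_{p,1}B}\lesssim[g_1][g_2],$$
with constants independent of $Q$. Now let $r'\in\Gamma\setminus\{r\}$ and $\eta>0$. The same lemma, with $\rho=r_i'+\eta$, shows that
$$\|T_L(g_1\otimes g_2)\|_{S^{r'}_{p,1}B}=O\big(L^{\kappa\cdot r'-\kappa\cdot r+\eta|\kappa|_1}\big).$$
This tends to zero if $\eta$ is small, because $\kappa\cdot r'<\kappa\cdot r$. Hence (R1) holds.

Choose pairwise disjoint cubes $Q_k\subset(0,1)^d$. Corollary \ref{glue} and Proposition \ref{conseq} finish the proof.
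\end{proof}

\subsection{Proof of Theorem \ref{th3}}

\begin{proof}[Proof of {\rm(i)}]
Write $x=(x',x_d)$ and $r=(r',r_d)$. Since $d-1\ge2$, the construction of Section \ref{s-th2} applies to $\Gamma=\{r'\}$ in $\R^{d-1}$. It gives pairwise disjoint cubes $Q_k\subset(0,1)^{d-1}$ and, in $Q_k$, a block for the $k$-th triple $(\ell_p^n,\WW,1/j)$. Let $E_k\subset O_k$ be its sets.

Choose $h_k\in C_c^\infty(O_k)$ with $0\le h_k\le1$ and $h_k=1$ on $E_k$. Then choose $\eta_k>0$ so small that $h=\sum_k\eta_kh_k$ converges in $C^\infty$. Let $\Omega_0\subset\{x_d<0\}$ be a bounded convex $C^\infty$ domain whose boundary contains $[-1,2]^{d-1}\times\{0\}$, and put
$$\Omega=\Omega_0\cup\{x:\ 0\le x_d<h(x')\}.$$
This is a bounded $C^\infty$ domain. It is as close to $\Omega_0$ as we wish, if the $\eta_k$ are small enough.

Take $\chi$ and $\zeta$ as in \eqref{cut} for the interval $(0,\eta_k)$. For large $L$, put $\psi_k=L^{-r_d}\chi\,(g_0)_L$, and let $\psi_k'$ be the multiple of $\zeta\,(g_0)_L$ for which $\int\psi_k\psi_k'=1$. By Lemma \ref{osc}, we can choose $L=L(k)$ so that
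$$\|\psi_k\|_{B^{r_d}_{p,1}}\lesssim1,\qquad\|\psi_k'\|_{B^{-r_d}_{q,1}}\lesssim1,$$
uniformly in $k$. Replace the maps $\Phi_t$ and $\Lambda_s$ of the $k$-th block by $\Phi_t\otimes\psi_k$ and $\Lambda_s\otimes\psi_k'$. Treat the approximants in (B2) and (B3) in the same way. The norms are multiplicative, so all the estimates persist in $\R^d$, up to a fixed factor.

Suppose that $f$ vanishes on $O_k$ and outside $Q_k$. Then $f\otimes\psi_k$ vanishes on $\Omega$, because a point of $\Omega$ with $x_d>0$ has $x'\in\bigcup_jO_j$. Suppose that $\Lambda$ is supported in $E_k$. Then $\Lambda\otimes\psi_k'$ is supported in $E_k\times(0,\eta_k)\subset\Omega$. As in the proof of Corollary \ref{glue}, Lemma \ref{perturb} now shows that $\Omega$ is $p$-universal for every space of type $(\{r\},p)$.
\end{proof}

For (ii) we use a classical one-dimensional construction; see \cite{W,Sh}.

\begin{lem}\label{line}
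Let $k\in\N$ and $1\le p\le\infty$. For each closed set $A\subset\R$, there is a linear operator $R_A$ on $W^{k,p}(\R)$ such that $R_Af=f$ on $A$, and $R_Af=0$ whenever $f,f',\dots,f^{(k-1)}$ vanish on $A$. Its norm is bounded independently of $A$.
\end{lem}

\begin{proof}
Put $R_Af=f$ on $A$, and let $(a,b)$ be a component of $\R\setminus A$.

If $b-a\le1$, let $R_Af$ on $(a,b)$ be the Hermite polynomial of degree less than $2k$ that matches $f$ and its first $k-1$ derivatives at $a$ and $b$. This interpolation reproduces the polynomials of degree less than $k$. Hence the Poincar\'e inequality and scaling give
$$\|f-R_Af\|_{W^{k,p}(a,b)}\lesssim\|f^{(k)}\|_{L^p(a,b)}.$$

If $b-a>1$, put $R_Af(x)=\chi(x-a)J_af(x)+\chi(x-b)J_bf(x)$ on $(a,b)$. Here $J_af$ is the Taylor polynomial of degree $k-1$ at $a$, and $\chi\in C_c^\infty(-\frac12,\frac12)$ equals $1$ near $0$. Terms that belong to infinite endpoints are omitted. The Sobolev embedding on unit intervals gives $\|R_Af\|_{W^{k,p}(a,b)}\lesssim\|f\|_{W^{k,p}(a,b)}$.

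In both cases, $f-R_Af$ and its first $k-1$ derivatives vanish at the finite endpoints. Extending these pieces by zero and summing over the components, we obtain $\|f-R_Af\|_{W^{k,p}(\R)}\lesssim\|f\|_{W^{k,p}(\R)}$.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Let $S=S^m_pW(\R^2)$. It suffices to find a bounded linear operator $P$ on $S$ such that
\begin{equation}\label{P}
PF=F\ \text{ on }\Omega,\qquad\text{and}\qquad PF=0\ \text{ if }F\in N_\Omega.
\end{equation}
Indeed, $\Ex(F|_\Omega)=PF$ is then a bounded linear extension operator.

We first treat $\Omega=\{(x,y):y<h(x)\}$, where $h:\R\to\R$ is continuous. Let $\mathcal Y$ be the space of functions $g$ with $\partial_x^jg\in L^p(\R^2)$ for $0\le j\le m_1$. The operator $D=(1+\partial_y)^{m_2}$ is an isomorphism of $S$ onto $\mathcal Y$, with inverse
$$D^{-1}g(x,y)=\frac1{(m_2-1)!}\int_0^\infty g(x,y-s)\,s^{m_2-1}e^{-s}\,ds.$$
Both $D$ and $D^{-1}$ preserve the property of vanishing on $\Omega$.

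Put $A_y=\{x:h(x)\ge y\}$. Using Lemma \ref{line} with $k=m_1$, define
$$Rg(\cdot,y)=R_{A_y}\big(g(\cdot,y)\big).$$
The nearest points of $A_y$ to the left and to the right of $x$ are semicontinuous functions of $(x,y)$. The explicit formulas for $R_{A_y}$ therefore show that $Rg$ is measurable. By Fubini's theorem, $R$ is bounded on $\mathcal Y$, and clearly $Rg=g$ on $\Omega$.

The set $A_y$ is the closure of the open set $\{h>y\}$ unless $y$ is a local maximum value of $h$, and there are only countably many such values. Thus, if $g=0$ on $\Omega$, then for almost every $y$ the function $g(\cdot,y)$ and its first $m_1-1$ derivatives vanish on $A_y$. Hence $Rg=0$. The operator $P=D^{-1}RD$ satisfies \eqref{P}.

Now let $\Omega$ be a bounded $C^1$ domain. Cover $\partial\Omega$ by open sets $U_1,\dots,U_J$ such that $\Omega\cap U_j=\Omega_j\cap U_j$. Here each $\Omega_j$ is of the type just treated, after possibly reflecting or interchanging the coordinates. Let $P_j$ be the corresponding operator. Put $U_0=\Omega$ and $P_0=\Id$. Choose $\chi_j\in C_c^\infty(U_j)$ with $\sum_{j=0}^J\chi_j^2=1$ on $\overline\Omega$. Then $PF=\sum_{j=0}^J\chi_jP_j(\chi_jF)$ is bounded on $S$ and satisfies \eqref{P}.
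\end{proof}

The last statement of Theorem \ref{th3} follows from (i) and Proposition \ref{conseq} when $d\ge3$ and $p\ne2$. It follows from (ii) when $d=2$, from Lemma \ref{line} when $d=1$, and by orthogonal projection when $p=2$.

\subsection{Proof of Theorem \ref{th4}}

\begin{proof}
Let $S=S^{(1,1)}_pW(\R^2)$, normed by the sum of the $L^p$-norms of $F$, $\partial_1F$, $\partial_2F$ and $\partial_1\partial_2F$. Note that $q<\infty$.

{\bf Upper Bound:} The operator $(1+\partial_1)(1+\partial_2)$ identifies $S$ with $L^p(\R^2)$. Evaluation at $z$ then becomes integration against the function $e^{x_1+x_2-z_1-z_2}\mathbf 1_{\{x_1\le z_1,\,x_2\le z_2\}}$, which belongs to $L^q$. Let $Y\subset L^q$ be the span of these functions for $z\in E$.

Every subspace of $L^q$ of dimension at most $N$ is the range of a projection of norm at most $N^{|1/2-1/q|}$. This is due to Lewis \cite{Le} for $q>1$, and to Kadec and Snobar \cite{KS} for $q=1$. Let $\Pi$ be such a projection onto $Y$. Its adjoint $\Pi^*$ vanishes on $Y^\perp=N_E$, and $F-\Pi^*F\in N_E$ for every $F$. Hence $\Ex(F|_E)=\Pi^*F$ is a linear extension operator of norm $\lesssim N^{|1/2-1/p|}$.

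{\bf Lower Bound:} Both models are now $\R$. Let $\DD$ consist of the functions $g$ with $g'\in C_c^\infty(\R)$, and $\PP$ of the Dirac masses. Put
$$[g]=\|g'\|_p,\qquad[\gamma]_*=\big\|x\mapsto\gamma((x,\infty))\big\|_q.$$
Property (M1) is clear, and (M2) holds because $[\delta_x-\delta_y]_*=|x-y|^{1/q}$.

Consider any weighted norm $\|t\|=|(\omega_it_i)_i|_p$ with $\omega_i>0$. Take disjoint intervals $[x_i^-,x_i^+]$ of lengths $\omega_i^{-q}$, and let $a_i^\pm=\delta_{x_i^\pm}$. Let $\phi_i$ increase from $0$ to $1$, with $\phi_i'\in C_c^\infty(x_i^-,x_i^+)$ and $\phi_i'\le2\omega_i^q$. Then $[\phi_t]\le2\|t\|$ and $[\alpha_s]_*=\|s\|_*$. So every weighted $\ell_p$-space has a system with constant $2$.

Let $\YY$ be $C_c^\infty(\R^2)$ with the norm of $S$, and let $\YY'$ be the finitely supported measures with the norm of $S^*$. Take $Q=\R^2$ and $\pi_L(x)=Lx$. Fix $\chi\in C_c^\infty(\R)$ with $0\le\chi\le1$ and $\chi=1$ near $0$, and define
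$$T_Lf(x)=L^{-2/q}\chi(x_1)\chi(x_2)f(Lx),\qquad\langle F,T_L'\gamma\rangle=L^{2/q}\int F(x/L)\,d\gamma(x).$$
Conditions (R3) and (R4) are clear. Condition (R1) follows from $\|\chi\,g(L\cdot)\|_{W^{1,p}}\le L^{1/q}[g]+O(1)$. If $\gamma_1$ and $\gamma_2$ have total mass zero, then
$$\int F(x/L)\,d(\gamma_1\otimes\gamma_2)(x)=\int\partial_1\partial_2F(y)\,\gamma_1((Ly_1,\infty))\,\gamma_2((Ly_2,\infty))\,dy,$$
and H\"older's inequality gives (R2).

We now apply Proposition \ref{block} and Lemma \ref{perturb}, and count points with Lemma \ref{path}(iii). For every weighted $\ell_p$-space $U$ and every $\WW$, we obtain a set $E$ with at most $4\sum_{w\in\WW}|w|_1$ points that reproduces $(U,\WW^\perp)$ with an absolute constant.

Let $n=2^k$ with $k\ge2$. The fast Walsh--Hadamard transform is a factorization $\sqrt n\,H=H_k\cdots H_1$, where each row of each $H_j$ has two entries $\pm1$ and all other entries zero. Let $U$ consist of the tuples $(t^0,\dots,t^k)$ of vectors in $\R^n$. Let $V=\WW^\perp$ be given by the $kn$ independent scalar equations
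$$t^j=H_jt^{j-1},\qquad1\le j\le k.$$
Each of them has $|w|_1=3$, so the set $E$ has at most $12kn$ points. Give the coordinates of $t^0$ the weight $1$ and those of $t^k$ the weight $n^{-1/2}$. Give all other coordinates a weight so small that the map
$$\iota:\ell_p^{2n}\to U,\qquad\iota(t,s)=(t,\ H_1t,\ \dots,\ H_{k-1}\cdots H_1t,\ \sqrt n\,s),$$
has norm at most $2$. The map $\pi(t^0,\dots,t^k)=(t^0,n^{-1/2}t^k)$ from $U$ to $\ell_p^{2n}$ has norm at most $1$. Moreover, $\pi\iota=\Id$, $\iota(V_n)=V$ and $\pi(V)=V_n$.

Thus, if $\Pi$ is a projection of $U$ onto $V$, then $\pi\Pi\iota$ is a projection of $\ell_p^{2n}$ onto $V_n$. By Lemmas \ref{transfer} and \ref{sobczyk}, every linear extension operator from $E$ satisfies
$$\tfrac14n^{|1/2-1/p|}\le1+C\|\Ex\|.$$
For large $N$, take the largest $k$ with $12k2^k\le N$, so that $n\gtrsim N/\log N$. Since always $e_p(N)\ge1$, the lower bound follows for all $N\ge2$.
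\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} F.~Albiac and N.~J.~Kalton: {\it Topics in Banach space theory}, Grad. Texts in Math. 233, Springer, New York, 2006.

\bibitem{AMPS} N.~Arcozzi, P.~Mozolyako, K.-M.~Perfekt and G.~Sarfatti: {\it Bi-parameter potential theory and Carleson measures for the Dirichlet space on the bidisc}, arXiv:1811.04990.

\bibitem{BBGS} A.~Bj\"orn, J.~Bj\"orn, J.~T.~Gill and N.~Shanmugalingam: {\it Geometric analysis on Cantor sets and trees}, J. Reine Angew. Math. 725 (2017), 63--114.

\bibitem{BG} V.~I.~Burenkov and M.~L.~Gol'dman: {\it Extension of functions from $L_p$}, Trudy Mat. Inst. Steklov. 150 (1979), 31--51.

\bibitem{CS} M.~Camar-Eddine and P.~Seppecher: {\it Determination of the closure of the set of elasticity functionals}, Arch. Ration. Mech. Anal. 170 (2003), 211--245.

\bibitem{Ch} A.~Y.~Chikalov: {\it On the linearity of extension operators for traces of Besov spaces on metric measure spaces: the limiting case}, arXiv:2607.11604.

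\bibitem{DS} S.~P.~Diliberto and E.~G.~Straus: {\it On the approximation of a function of several variables by the sum of functions of fewer variables}, Pacific J. Math. 1 (1951), 195--210.

\bibitem{F} C.~Fefferman: {\it $C^m$ extension by linear operators}, Ann. of Math. (2) 166 (2007), 779--835.

\bibitem{FIL} C.~Fefferman, A.~Israel and G.~K.~Luli: {\it Sobolev extension by linear operators}, J. Amer. Math. Soc. 27 (2014), 69--145.

\bibitem{FK} C.~Fefferman and B.~Klartag: {\it Linear extension operators for Sobolev spaces on radially-symmetric binary trees}, arXiv:2301.13792.

\bibitem{JL} F.~Jiang and G.~K.~Luli: {\it Bounded linear Sobolev extension operators on weighted trees via martingales and complemented subspaces of $\ell_p$}, arXiv:2612.23729.

\bibitem{KP} M.~I.~Kadec and A.~Pe\l czy\'nski: {\it Bases, lacunary sequences and complemented subspaces in the spaces $L_p$}, Studia Math. 21 (1962), 161--176.

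\bibitem{KS} M.~I.~Kadec and M.~G.~Snobar: {\it Certain functionals on the Minkowski compactum}, Mat. Zametki 10 (1971), 453--457.

\bibitem{KW} P.~Koskela and Z.~Wang: {\it Dyadic norm Besov-type spaces as trace spaces on regular trees}, arXiv:1908.06937.

\bibitem{Le} D.~R.~Lewis: {\it Finite dimensional subspaces of $L_p$}, Studia Math. 63 (1978), 207--212.

\bibitem{MO} D.~E.~Marshall and A.~G.~O'Farrell: {\it Approximation by a sum of two algebras. The lightning bolt principle}, J. Funct. Anal. 52 (1983), 353--368.

\bibitem{MV} P.~Mozolyako and A.~Volberg: {\it Differences between the potential theories on a tree and on a bi-tree}, arXiv:2109.00021.

\bibitem{Pe} J.~Peetre: {\it A counterexample connected with Gagliardo's trace theorem}, Comment. Math. Special Issue 2 (1979), 277--282.

\bibitem{PS} A.~Pe\l czy\'nski and K.~Senator: {\it On isomorphisms of anisotropic Sobolev spaces with ``classical Banach spaces'' and a Sobolev type embedding theorem}, Studia Math. 84 (1986), 169--215.

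\bibitem{Ry} V.~S.~Rychkov: {\it On restrictions and extensions of the Besov and Triebel--Lizorkin spaces with respect to Lipschitz domains}, J. London Math. Soc. (2) 60 (1999), 237--257.

\bibitem{ST} H.-J.~Schmeisser and H.~Triebel: {\it Topics in Fourier analysis and function spaces}, Wiley, Chichester, 1987.

\bibitem{Sh} P.~Shvartsman: {\it Extension criteria for homogeneous Sobolev spaces of functions of one variable}, Rev. Mat. Iberoam. 37 (2021), 361--414.

\bibitem{So} A.~Sobczyk: {\it Projections in Minkowski and Banach spaces}, Duke Math. J. 8 (1941), 78--106.

\bibitem{T} H.~Triebel: {\it Bases in function spaces, sampling, discrepancy, numerical integration}, EMS Tracts Math. 11, European Mathematical Society, Z\"urich, 2010.

\bibitem{VS} J.~Vyb\'\i ral and W.~Sickel: {\it Traces of functions with a dominating mixed derivative in $\R^3$}, Czechoslovak Math. J. 57 (2007), 1239--1273.

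\bibitem{W} H.~Whitney: {\it Differentiable functions defined in closed sets. I}, Trans. Amer. Math. Soc. 36 (1934), 369--387.

\bibitem{YYZ} D.~Yang, W.~Yuan and Y.~Zhao: {\it Planar Sobolev extension and trace}, arXiv:2612.16956.

\end{thebibliography}
\end{document}
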